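\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Exterior problems on Lie groups]{Positive solutions of the scalar field
equation in exterior domains of Carnot groups and higher rank symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the subcritical Dirichlet problem
\[
-\Delta u+u=u^{p},\qquad u\in H_{0}(\Omega),
\]
has a positive solution in every exterior domain $\Omega$ of a Heisenberg
group, of any Carnot group, or of a symmetric space of noncompact type and rank
at least two. The obstacle may have any size and shape. The Euclidean theorem,
due to Bahri and Lions, rests on the uniqueness and the exact decay of the
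positive entire solution. Our proof needs neither.
\end{abstract}

\maketitle

\section{Introduction}

We study the problem
\begin{equation}
\left\{
\begin{array}{l}
-\Delta u+u=u^{p},\quad u>0\quad\text{in }\Omega,\\
u\in H_{0}(\Omega),
\end{array}
\right. \tag{$\wp_\Omega$}\label{prob}
\end{equation}
where $\Delta$ is a left-invariant Laplacian or sub-Laplacian on a Lie group
$G$, the exponent $p$ is subcritical, and $\Omega$ is an \emph{exterior
domain}, that is, a connected open subset of $G$ with compact complement.
Unless this complement has zero capacity, the Sobolev quotient does not attain
its infimum in $\Omega$, and a solution has to be found at a higher level.

For $G=\mathbb{R}^{n}$, Benci and Cerami \cite{bc} solved (\ref{prob}) when
the obstacle is small, and Bahri and Lions \cite{bl} solved it in every
exterior domain. See Bahri and Li \cite{bli} for variable coefficients. The
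Euclidean argument uses two facts about the limit problem
\begin{equation}
-\Delta u+u=u^{p},\qquad u>0,\qquad u\in H_{0}(G).
\tag{$\wp_G$}\label{lim}
\end{equation}
First, its solution is unique up to translations \cite{gnn,k}. This gives
compactness between the ground state level and twice that level. Second, the
exact decay of the solution is known. This shows that two distant copies of it
attract each other more strongly than the obstacle repels them. The
corresponding two facts also underlie the result of Clapp and Maia \cite{cm}
in the zero mass case.

Ground states of (\ref{lim}) exist on the Heisenberg group, on other Lie
groups and on symmetric spaces; see \cite{zf,tf,cmmt}. But on a general Carnot
group there is no symmetry theorem that reduces (\ref{lim}) to an ordinary
differential equation, and no classification of its solutions is available. For
the critical exponent on the Heisenberg group, where the classification of
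Jerison and Lee \cite{jl} applies, Citti and Uguzzoni \cite{cu} studied the
effect of the topology of the domain. For (\ref{prob}) we know of no existence
theorem in arbitrary exterior domains of a nonabelian nilpotent group, even the
first Heisenberg group, or of a symmetric space of noncompact type and higher
rank. We prove one here.

Let $G$ be a Lie group diffeomorphic to $\mathbb{R}^{n}$, $n\geq3$, with
identity $e$. Let $X_{1},\dots,X_{d}$ be linearly independent left-invariant
vector fields which generate its Lie algebra. Integrals over $G$ refer to a left
Haar measure. We set $\nabla u:=(X_{1}u,\dots,X_{d}u)$ and define $\Delta$ by
$\int(-\Delta u)v=\int\nabla u\cdot\nabla v$. For an open set $\Omega$, the
space $H_{0}(\Omega)$ is the completion of $\mathcal{C}_{c}^{\infty}(\Omega)$
for the norm
\[
\|u\|^{2}:=\int(|\nabla u|^{2}+u^{2}).
\]
Let $Q\geq n$ be the local homogeneous dimension. It is the usual homogeneous
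dimension on a Carnot group, and it equals $n$ in the Riemannian case $d=n$. We
assume that
\[
1<p<\frac{Q+2}{Q-2}
\]
and that one of the following conditions holds.

\begin{enumerate}
\item[$(G1)$] The center of $G$ is not trivial.

\item[$(G2)$] $G=N\rtimes A$, where $N$ is nilpotent, $A\cong\mathbb{R}^{r}$
with $r\geq2$, and there is $a\in A$ such that $a^{-k}\nu a^{k}\rightarrow e$
as $k\rightarrow\infty$ for every $\nu\in N$.
\end{enumerate}

\begin{theorem}\label{thm:main}
If $G$ satisfies $(G1)$ or $(G2)$, then problem \emph{(\ref{prob})} has a
solution in every exterior domain $\Omega\subset G$. Its energy is less than
twice the ground state energy of \emph{(\ref{lim})}.
\end{theorem}

No regularity of $\partial\Omega$ is required. Nilpotent groups satisfy $(G1)$.
A symmetric space of noncompact type and rank $r$ is isometric to the factor
$NA$ of an Iwasawa decomposition, with a left-invariant metric, and this group
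satisfies $(G2)$ when $r\geq2$. So we obtain the following.

\begin{corollary}
Problem \emph{(\ref{prob})} has a solution in every exterior domain of a simply
connected nilpotent Lie group of dimension at least three, in particular of any
Heisenberg or Carnot group of such dimension. The same is true, for the
Laplace--Beltrami operator, in every symmetric space of noncompact type and rank
at least two.
\end{corollary}

The topological scheme is the known one. We fill a large sphere of ground
states with a cone of convex combinations of two of them, and we test the
filling against a barycenter map; see \cite{bli,bl} and, for this form of the
argument, \cite{cm}. What has to be replaced are the two facts above.

Without uniqueness, a Palais--Smale sequence at the min-max level could escape
to infinity along an unknown solution of (\ref{lim}), possibly degenerate and
unstable. To rule this out we lower the functional on functions that are far
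from the obstacle, and we apply Struwe's monotonicity trick \cite{st} to the
distance at which the lowering begins. The critical points so obtained are
subsolutions of (\ref{lim}). Proposition \ref{prop:loj} computes the energy of
any subsolution that is close to a solution, and it implies that the obstacle
repels \emph{every} solution of (\ref{lim}). Its proof uses the \L ojasiewicz
inequality \cite{lo} through Simon's reduction \cite{si}. As in Feireisl and
Simondon \cite{fs}, the power nonlinearity is made analytic by working with
functions comparable to the solution.

In place of the exact decay, we bound the interaction of two ground states from
below by an integral involving two positive solutions of $-\Delta h+h=0$.
Conditions $(G1)$ and $(G2)$ serve only to show that this integral diverges. The
resulting estimate is false in rank one symmetric spaces, by Ancona's inequality
\cite{an}, and we make no claim about them.

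Section \ref{sec:lim} deals with solutions and subsolutions of the limit
problem. Section \ref{sec:var} introduces the modified functional and gives its
compactness properties. Section \ref{sec:ex} contains the interaction estimates
and the proof of Theorem \ref{thm:main}.

\section{The limit problem}\label{sec:lim}

We write $H:=H_{0}(G)$, with scalar product $\langle\cdot,\cdot\rangle$, and
$L:=-\Delta+1$. The norm of $L^{q}(G)$ is $|\cdot|_{q}$. Balls $B_{R}(x)$ refer
to the left-invariant Carnot--Carath\'{e}odory distance, and $|x|$ is the
distance from $x$ to $e$. The translate $u_{x}:=u(x^{-1}\,\cdot\,)$ has the same
norms as $u$. The letters $C$ and $c$ stand for positive constants.

We use the following standard facts \cite{vsc,cdg,bo}. By left invariance, the
constants in the local statements do not depend on the center of the ball.

\begin{itemize}
\item The volume of balls grows at most exponentially. The local Sobolev
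inequality holds with exponent $\frac{2Q}{Q-2}$. Hence $H\subset L^{p+1}(G)$,
and this embedding is locally compact.

\item $L^{-1}$ preserves order and is a contraction in every $L^{q}(G)$. It
maps $L^{q}(G)$ to $L^{q'}(G)$ if $0\leq\frac{1}{q}-\frac{1}{q'}<\frac{2}{Q}$.

\item $L$ is hypoelliptic and obeys the strong maximum principle. Positive,
locally bounded solutions of $Lu=u^{p}$ are smooth.

\item Nonnegative weak solutions of $Lu=bu$, with $b$ bounded, satisfy local
H\"{o}lder estimates and Harnack's inequality. If the equation holds in all of
$G$, then
\begin{equation}
u(xg)\leq Ce^{C|g|}u(x)\qquad\text{for all }x,g\in G, \label{harnack}
\end{equation}
where $C$ depends only on a bound for $|b|_{\infty}$. In particular, such a
solution tends to $0$ at infinity if it lies in $L^{2}(G)$.
\end{itemize}

We call $v\in H$ \emph{superharmonic} if $\langle v,\psi\rangle\geq0$ for every
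nonnegative $\psi\in H$. Then $v\geq0$, and the \emph{domination principle}
holds: if $0\leq f\in L^{2}(G)$ and $L^{-1}f\leq v$ on $\{f>0\}$, then
$L^{-1}f\leq v$ everywhere. To see this, test with $(L^{-1}f-v)^{+}$.

Fix $\varphi\in\mathcal{C}_{c}^{\infty}(B_{1}(e))$ with $0\leq\varphi\leq1$ and
$\varphi\neq0$, and set
\[
\gamma:=L^{-1}\varphi.
\]
This function is smooth, $0<\gamma\leq1$, it satisfies (\ref{harnack}), and it
tends to $0$ at infinity. Let
\[
E:=\{v\in H:v/\gamma\in L^{\infty}(G)\},\qquad
\|v\|_{E}:=\|v\|+|v/\gamma|_{\infty}.
\]

\begin{lemma}\label{lem:gamma}
\begin{enumerate}
\item[(a)] If $f$ is bounded and vanishes outside $B_{R}(e)$, then
$|L^{-1}f|\leq C_{R}|f|_{\infty}\gamma$. If $v$ is superharmonic and $v\geq t$
on $B_{1}(e)$, then $v\geq t\gamma$.

\item[(b)] $L\gamma^{1/2}\geq\frac{1}{2}\gamma^{1/2}$, and
$L^{-1}(\gamma^{1+\varepsilon})\leq(1+\frac{1}{\varepsilon})\gamma$ for every
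$\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) follows from the domination principle. For $t>0$,
\[
L\gamma^{t}=t\gamma^{t-1}\varphi+(1-t)\gamma^{t}
+t(1-t)\gamma^{t-2}|\nabla\gamma|^{2}.
\]
The choice $t=\frac{1}{2}$ gives the first inequality in (b). The choice
$t=1+\varepsilon$ gives
$\varepsilon\gamma^{1+\varepsilon}\leq(1+\varepsilon)\varphi-L\gamma^{1+\varepsilon}$,
and applying $L^{-1}$ gives the second.
\end{proof}

The energy of (\ref{lim}) is the $\mathcal{C}^{2}$-functional
\[
I(u):=\frac{1}{2}\|u\|^{2}-\frac{1}{p+1}\int(u^{+})^{p+1},\qquad u\in H.
\]
For $U\in H$ with $U\geq0$, we set
\[
\widehat{U}:=L^{-1}(U^{p}),\qquad r(U):=\widehat{U}-U=-\nabla I(U).
\]
We call $U$ a \emph{subsolution} if $U\geq0$, $U\neq0$ and $r(U)$ is
superharmonic.

\begin{lemma}\label{lem:sub}
If $U$ is a subsolution, then $U\leq\widehat{U}\leq C$ and $\widehat{U}$
satisfies \emph{(\ref{harnack})}. The constants depend only on a bound for
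$\|U\|$.
\end{lemma}

\begin{proof}
We have $0\leq U\leq L^{-1}(U^{p})$. If $U\in L^{q}(G)$ with $q\geq p+1$, then
$\widehat{U}\in L^{q'}(G)$ whenever
$0\leq\frac{p}{q}-\frac{1}{q'}<\frac{2}{Q}$. As $\frac{p-1}{p+1}<\frac{2}{Q}$,
finitely many steps lead to $q'=\infty$. So $L\widehat{U}=b\widehat{U}$ with
$0\leq b\leq|\widehat{U}|_{\infty}^{p-1}$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $w$ be a solution of \emph{(\ref{lim})}. Then $c\gamma\leq w\leq C\gamma$.
Moreover, if $\mu>0$, $v\in H$ and $v-\mu L^{-1}(w^{p-1}v)\in E$, then $v\in E$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sub}, $w=\widehat{w}$ is bounded and tends to $0$ at
infinity. Lemma \ref{lem:gamma}(a) gives $w\geq c\gamma$. Outside a compact set
$Lw\leq\frac{1}{2}w$. So Lemma \ref{lem:gamma}(b) and the maximum principle give
$w\leq C\gamma^{1/2}$, that is, $w^{p-1}\leq C\gamma^{2\varepsilon}$ with
$\varepsilon:=\frac{p-1}{4}$.

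Let $v$ be as in the statement. Since $E\subset L^{2}(G)\cap L^{\infty}(G)$,
iterating the $L^{q}$--$L^{q'}$ bounds shows that $v$ is bounded. Set
\[
T_{R}f:=\mu L^{-1}\bigl(1_{G\smallsetminus B_{R}(e)}\,w^{p-1}f\bigr).
\]
By Lemma \ref{lem:gamma}(a), $v-T_{R}v\in E$. By Lemma \ref{lem:gamma}(b), if
$R$ is large then $T_{R}$ has norm less than $1$ both on $H$ and on $E$. The
Neumann series shows that $v\in E$. Taking $v=w$ and $\mu=1$ gives
$w\leq C\gamma$.
\end{proof}

The next result is our substitute for uniqueness. It needs no nondegeneracy and
no information on the Morse index of $w$.

\begin{proposition}\label{prop:loj}
Let $w$ be a solution of \emph{(\ref{lim})}, and let $U_{k}$ be subsolutions
such that $U_{k}\rightarrow w$ in $H$ and $r_{k}:=r(U_{k})\neq0$. Then
\[
I(U_{k})=I(w)+\frac{1}{2}\|r_{k}\|^{2}+o(F_{k}),\qquad\text{where }
F_{k}:=\|r_{k}\|^{2}+\langle r_{k},U_{k}\rangle.
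\]
\end{proposition}

\begin{proof}
\emph{Step 1: Analytic reduction.} The operator $Tv:=pL^{-1}(w^{p-1}v)$ is
compact and self-adjoint on $H$. Let $Z:=\ker(\mathrm{Id}-T)$ and let $P$ be the
orthogonal projection onto $Z$. The space $Z$ is finite dimensional, and
$Z\subset E$ by Lemma \ref{lem:decay}. Set
\[
\Psi(u):=\nabla I(u)+P(u-w),\qquad D:=\Psi'(w)=\mathrm{Id}-T+P.
\]
Then $\Psi$ is of class $\mathcal{C}^{1}$ on $H$, and $D$ is invertible on $H$.

For $f\in L^{\infty}(G)$ we have $|L^{-1}(w^{p}f)|\leq|f|_{\infty}w$ and
$\|L^{-1}(w^{p}f)\|\leq|f|_{\infty}\|w\|$. Since $w$ is comparable to $\gamma$,
the binomial series for $(1+v/w)^{p}$ and $(1+v/w)^{p+1}$ show that
$\Psi:E\rightarrow E$ and $I:E\rightarrow\mathbb{R}$ are real analytic near $w$.
By Lemma \ref{lem:decay}, $D$ is also bijective on $E$. The analytic inverse
function theorem gives an analytic map $\zeta\mapsto u(\zeta)\in E$, defined
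near $0$ in $Z$, such that
\[
u(0)=w,\qquad\Psi(u(\zeta))=\zeta,\qquad u(\zeta)\geq\tfrac{1}{2}w.
\]
The function $\phi(\zeta):=I(u(\zeta))$ is analytic, and $\nabla\phi(0)=0$. By
the \L ojasiewicz inequality \cite{lo}, there is $\delta>0$ such that, near $0$,
\begin{equation}
|\phi(\zeta)-I(w)|\leq C|\nabla\phi(\zeta)|^{1+\delta}. \label{loj}
\end{equation}

\emph{Step 2: The residual is small against $E$.} The functions
$\widehat{U}_{k}$ converge to $w$ in $H$ and satisfy (\ref{harnack}) uniformly.
So $\widehat{U}_{k}\geq c$ on $B_{1}(e)$, and hence
$\widehat{U}_{k}\geq c\gamma$ on $G$. As $r_{k}$ is superharmonic, every
$\psi\in E$ satisfies
\begin{equation}
|\langle r_{k},\psi\rangle|
\leq C\|\psi\|_{E}\langle r_{k},\widehat{U}_{k}\rangle
=C\|\psi\|_{E}F_{k}. \label{small}
\end{equation}
Note that $F_{k}\rightarrow0$, that $r_{k}/\sqrt{F_{k}}$ is bounded in $H$, and
that $E$ is dense in $H$. So (\ref{small}) implies
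$r_{k}/\sqrt{F_{k}}\rightharpoonup0$ in $H$.

Set $\zeta_{k}:=P(U_{k}-w)$, $u_{k}:=u(\zeta_{k})$ and $d_{k}:=U_{k}-u_{k}$.
Then
\[
\nabla I(u_{k})=Pd_{k},\qquad\Psi(U_{k})-\Psi(u_{k})=-r_{k}.
\]
The second identity gives $d_{k}=-D^{-1}r_{k}+o(\|r_{k}\|)$. Since
$D^{-1}-\mathrm{Id}$ and $T$ are compact,
\begin{equation}
d_{k}=-r_{k}+o(\sqrt{F_{k}}),\qquad Td_{k}=o(\sqrt{F_{k}})\qquad\text{in }H.
\label{dk}
\end{equation}

\emph{Step 3: The component in the kernel.} Let $z\in Z$ with $\|z\|=1$, and
set $\psi:=u'(\zeta_{k})z$. Then $\|\psi\|_{E}\leq C$, so $|\psi|\leq Cu_{k}$.
Differentiating $\Psi(u(\zeta))=\zeta$ gives $I''(u_{k})\psi=z-P\psi$. Therefore
\[
-\langle r_{k},\psi\rangle
=\langle Pd_{k},\psi\rangle+\langle z-P\psi,d_{k}\rangle-\mathcal{R}_{k}
=\langle z,d_{k}\rangle-\mathcal{R}_{k},
\]
where $\mathcal{R}_{k}:=\int(U_{k}^{p}-u_{k}^{p}-pu_{k}^{p-1}d_{k})\psi$.
Separating the cases $|d_{k}|\leq\frac{1}{2}u_{k}$ and
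$|d_{k}|>\frac{1}{2}u_{k}$, we get
\[
|\mathcal{R}_{k}|\leq C\int\bigl(u_{k}^{p-1}d_{k}^{2}+|d_{k}|^{p+1}\bigr)
\leq C\|d_{k}\|^{2}\leq CF_{k}.
\]
Together with (\ref{small}), this gives $\|Pd_{k}\|\leq CF_{k}$. Since
$\phi'(\zeta_{k})z=\langle Pd_{k},\psi\rangle$, inequality (\ref{loj}) yields
$I(u_{k})=I(w)+o(F_{k})$. Finally, by Taylor's formula,
\[
I(U_{k})=I(u_{k})+\|Pd_{k}\|^{2}
+\frac{1}{2}\langle d_{k}-Td_{k},d_{k}\rangle+o(\|d_{k}\|^{2}),
\]
and the claim follows from (\ref{dk}).
\end{proof}

\section{The variational setting}\label{sec:var}

Set $\ell:=\frac{p+1}{p-1}$ and
\[
J(u):=\frac{\|u\|^{2}}{|u^{+}|_{p+1}^{2}},\qquad m:=\inf_{H}J>0,\qquad
\overline{m}:=2^{1/\ell}m,\qquad
\Sigma:=\{u\in H:|u^{+}|_{p+1}=1\}.
\]
Then $\max_{t>0}I(tu)=\frac{1}{2\ell}J(u)^{\ell}$, so $\overline{m}$ corresponds
to twice the ground state energy. We call $\int_{B}(u^{+})^{p+1}$ the
\emph{mass} of $u$ in $B$. A function with total mass $a$ satisfies
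$\|u\|^{2}\geq ma^{1-1/\ell}$. Hence
\begin{equation}
\|u\|^{2}\geq\overline{m}\,a\qquad\text{if }a\leq\tfrac{1}{2}. \label{half}
\end{equation}

The next two lemmas are standard concentration-compactness statements; compare
\cite{tf}.

\begin{lemma}\label{lem:ball}
For each $b<\overline{m}$ there is $R$ such that every $u\in\Sigma$ with
$\|u\|^{2}\leq b$ has mass greater than $\frac{1}{2}$ in some ball of radius
$R$. The infimum $m$ is attained.
\end{lemma}

\begin{proof}
Otherwise there are $u_{k}\in\Sigma$ with $\|u_{k}\|^{2}\leq b$ and with mass at
most $\frac{1}{2}$ in every ball of radius $k$. We may assume $u_{k}\geq0$.
Covering $G$ by unit balls whose doubles have bounded overlap, we get
\begin{equation}
|v|_{p+1}^{p+1}\leq C\|v\|^{2}\sup_{x\in G}|v|_{L^{p+1}(B_{1}(x))}^{p-1}
\qquad\text{for all }v\in H. \label{vanish}
\end{equation}
Set $u_{k}^{1}:=u_{k}$. Given $u_{k}^{j}$, choose a point $x_{k}^{j}$ at which at
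least half of the supremum in (\ref{vanish}) is reached for $v=u_{k}^{j}$. Let
$v_{j}$ be the weak limit of $u_{k}^{j}(x_{k}^{j}\,\cdot\,)$ along a subsequence,
and set $u_{k}^{j+1}:=u_{k}^{j}-(v_{j})_{x_{k}^{j}}$. We stop if $v_{j}=0$.

Each step splits $\|\cdot\|^{2}$ and, by the Brezis--Lieb lemma \cite{brl}, also
$|\cdot|_{p+1}^{p+1}$. Hence $\sum\|v_{j}\|^{2}\leq b$, and (\ref{vanish}) gives
$\sum|v_{j}|_{p+1}^{p+1}=1$. The sequences $(x_{k}^{j})_{k}$ that belong to
nonzero limits diverge from each other. So each nonzero $v_{j}$ is also the weak
limit of $u_{k}(x_{k}^{j}\,\cdot\,)$, and has mass at most $\frac{1}{2}$. Now
(\ref{half}) gives $b\geq\overline{m}$, a contradiction.

It follows that a minimizing sequence in $\Sigma$ has, after translations, a
weak limit with mass $a>\frac{1}{2}$. By the Brezis--Lieb lemma,
$m\geq ma^{1-1/\ell}+m(1-a)^{1-1/\ell}$. So $a=1$, and the limit is a minimizer.
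\end{proof}

From now on $\omega$ is a fixed solution of (\ref{lim}) with $J(\omega)=m$. Thus
$|\omega|_{p+1}^{p+1}=m^{\ell}$.

\begin{lemma}\label{lem:strong}
Let $u_{k}\in\Sigma$ converge weakly to a function $u$ with mass $a>0$. Assume
that $\|u\|^{2}\leq\theta a$ and $\|u_{k}-u\|^{2}\rightarrow\theta(1-a)$ for some
$\theta<\overline{m}$. Then $u_{k}\rightarrow u$ in $H$.
\end{lemma}

\begin{proof}
By (\ref{half}), $a>\frac{1}{2}$. The mass of $u_{k}-u$ tends to
$1-a<\frac{1}{2}$, so (\ref{half}) gives $\theta(1-a)\geq\overline{m}(1-a)$.
Hence $a=1$.
\end{proof}

The following map plays the role of the Euclidean barycenters of \cite{bw,cp}.

\begin{lemma}\label{lem:bar}
For each $b<\overline{m}$ there are $R_{b}>0$ and a continuous map
\[
\beta:\{u\in\Sigma:\|u\|^{2}\leq b\}\rightarrow G
\]
such that $u$ has mass greater than $\frac{1}{2}$ in $B_{R_{b}}(\beta(u))$.
\end{lemma}

\begin{proof}
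Take $R$ from Lemma \ref{lem:ball} and a maximal $1$-separated set $\{x_{j}\}$ in
$G$. Set
\[
t_{j}(u):=\Bigl(\int_{B_{R+1}(x_{j})}(u^{+})^{p+1}-\frac{1}{2}\Bigr)^{+}.
\]
These numbers are not all zero, and the points $x_{j}$ with $t_{j}(u)>0$ are
within distance $2R+2$ of each other. Let $\mathcal{K}$ be the simplicial complex
whose simplices are the subsets of $\{x_{j}\}$ of diameter at most $2R+2$. It is
locally finite and finite dimensional, and the normalized weights $t_{j}(u)$
define a continuous map into $\mathcal{K}$.

As $G$ is contractible and homogeneous, every ball is contractible in a
concentric ball whose radius depends only on the radius of the first. By
induction on the skeleta, the inclusion of the vertices extends to a continuous
map $\mathcal{K}\rightarrow G$ under which the simplices have uniformly bounded
diameter. Let $\beta$ be the composition of the two maps.
\end{proof}

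We now fix an exterior domain $\Omega$ and write
$H_{0}:=H_{0}(\Omega)\subset H$. If $H_{0}=H$, then $\omega$ solves
(\ref{prob}). So \emph{we assume from now on that $H_{0}\neq H$}. Fix a smooth
function $\eta$ with $0\leq\eta\leq1$, which vanishes near
$G\smallsetminus\Omega$ and equals $1$ outside a compact set. Then
$1-\eta\notin H_{0}$, since otherwise $\mathcal{C}_{c}^{\infty}(G)\subset H_{0}$.
We recall that, if $f\in H$, $U\in H_{0}$ and $0\leq f\leq U$, then
$f\in H_{0}$.

By Lemma \ref{lem:sub} and the bound on volume growth, we can fix $\alpha>0$ so
large that the weight $\chi(x):=e^{-\alpha|x|}$ satisfies
\begin{equation}
\int\chi\,\widehat{U}^{p+1}\leq C\,\widehat{U}(e)^{2}\qquad
\text{for every subsolution }U\text{ with }\|U\|^{2}\leq\overline{m}^{\ell}.
\label{weight}
\end{equation}

\begin{lemma}\label{lem:obstacle}
If $U\in H_{0}$ is a subsolution with $\|U\|^{2}\leq\overline{m}^{\ell}$, then
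\[
\int\chi\,U^{p+1}\leq C\|r(U)\|^{2}.
\]
\end{lemma}

\begin{proof}
Write $r:=r(U)$ and $\psi:=1-\eta$. Let $t$ be the minimum of $\widehat{U}$ on
the support of $\psi$. By (\ref{harnack}), $t\geq c\,\widehat{U}(e)$. We have
$0\leq\psi(t-r)^{+}\leq\widehat{U}-r=U$, so $\psi(t-r)^{+}\in H_{0}$. Hence
\[
t\operatorname{dist}(\psi,H_{0})\leq\|t\psi-\psi(t-r)^{+}\|
=\|\psi\min\{r,t\}\|\leq C\|r\|.
\]
Thus $\widehat{U}(e)\leq C\|r\|$, and the claim follows from (\ref{weight}).
\end{proof}

On the $\mathcal{C}^{2}$-manifold $\mathcal{M}:=\Sigma\cap H_{0}$ we define, for
$s>0$,
\[
\kappa(u):=\int\chi\,(u^{+})^{p+1},\qquad
\sigma_{s}(u):=(-\log\kappa(u)-s)^{+},\qquad
\Phi_{s}(u):=\|u\|^{2}-\sigma_{s}(u)^{2}.
\]
The functional $\Phi_{s}$ is of class $\mathcal{C}^{1}$ and is nondecreasing in
$s$. It coincides with $J$ on $\{\kappa\geq e^{-s}\}$. A critical point $u$ of
$\Phi_{s}$ on $\mathcal{M}$ solves
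\begin{equation}
Lu=(\theta-\lambda\chi)(u^{+})^{p}\quad\text{in }\Omega, \label{el}
\end{equation}
where
\begin{equation}
\lambda=\frac{(p+1)\sigma_{s}(u)}{\kappa(u)}\geq0,\qquad
\theta=\|u\|^{2}+(p+1)\sigma_{s}(u). \label{mult}
\end{equation}
Testing with the negative part of $u$ shows that $u\geq0$.

Moreover, $U:=\theta^{1/(p-1)}u$ is a subsolution on all of $G$. Indeed, let
$0\leq v\in H$ and test (\ref{el}) with
$v_{\varepsilon}:=\min\{v,u/\varepsilon\}\in H_{0}$. This gives
\[
\int_{\{v\leq u/\varepsilon\}}\nabla u\cdot\nabla v+\int uv_{\varepsilon}
\leq\theta\int u^{p}v.
\]
Letting $\varepsilon\rightarrow0$, we get
$\langle u,v\rangle\leq\theta\int u^{p}v$. Note also that
\begin{equation}
\langle r(U),U\rangle=(p+1)\,\theta^{2/(p-1)}\sigma_{s}(u). \label{rU}
\end{equation}

\begin{lemma}\label{lem:PS}
Let $(u_{k})$ be a Palais--Smale sequence for $\Phi_{s}$ on $\mathcal{M}$ at the
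level $c$. If $\sigma_{s}(u_{k})\rightarrow\sigma<\infty$ and
$\theta:=c+\sigma^{2}+(p+1)\sigma<\overline{m}$, then $(u_{k})$ has a convergent
subsequence.
\end{lemma}

\begin{proof}
The sequence is bounded, so we may assume $u_{k}\rightharpoonup u$. Since
$\chi\rightarrow0$ at infinity,
$\kappa(u)=\lim\kappa(u_{k})\geq e^{-s-\sigma}$. So $u$ has mass $a>0$, and it
solves (\ref{el}) with this $\theta$ and with $\lambda=(p+1)\sigma/\kappa(u)$.
Therefore $\|u\|^{2}=\theta a-\lambda\kappa(u)$, while
$\|u_{k}\|^{2}\rightarrow\theta-\lambda\kappa(u)$. Now apply Lemma
\ref{lem:strong}.
\end{proof}

The next proposition says that suitably controlled critical points of $\Phi_{s}$
do not follow the modified region to infinity.

\begin{proposition}[No escape]\label{prop:escape}
Let $c_{\infty}\in[m,\overline{m})$, $s_{k}\rightarrow\infty$ and
$0\leq\varepsilon_{k}\rightarrow0$. Let $u_{k}$ be critical points of
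$\Phi_{s_{k}}$ on $\mathcal{M}$ such that
\[
\Phi_{s_{k}}(u_{k})=c_{\infty}-\varepsilon_{k},\qquad
\sigma_{k}:=\sigma_{s_{k}}(u_{k})\leq\varepsilon_{k}+e^{-s_{k}}.
\]
Then $\sigma_{k}=0$ for all large $k$.
\end{proposition}

\begin{proof}
Suppose that $\sigma_{k}>0$ along a subsequence. Then
$\kappa(u_{k})=e^{-s_{k}-\sigma_{k}}\rightarrow0$. The multipliers in
(\ref{mult}) satisfy $\theta_{k}\rightarrow c_{\infty}$ and
$\lambda_{k}\kappa(u_{k})\rightarrow0$.

By Lemma \ref{lem:ball}, $u_{k}$ has mass greater than $\frac{1}{2}$ in a ball
$B_{R}(g_{k})$, with $R$ fixed. So $\chi(g_{k})\leq C\kappa(u_{k})$. It follows
that $|g_{k}|\rightarrow\infty$ and that
$\lambda_{k}\chi(g_{k}\,\cdot\,)\rightarrow0$ locally uniformly. Along a
subsequence, $u_{k}(g_{k}\,\cdot\,)$ converges weakly to a solution $u\geq0$ of
$Lu=c_{\infty}u^{p}$ in $G$, with mass $a\geq\frac{1}{2}$. Since
$\|u\|^{2}=c_{\infty}a$ and $\|u_{k}\|^{2}\rightarrow c_{\infty}$, the
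convergence is strong by Lemma \ref{lem:strong}.

Set $U_{k}:=\theta_{k}^{1/(p-1)}u_{k}$ and $r_{k}:=r(U_{k})$. The translates
$U_{k}(g_{k}\,\cdot\,)$ are subsolutions, and they converge in $H$ to a solution
$w$ of (\ref{lim}) with $I(w)=\frac{1}{2\ell}c_{\infty}^{\ell}$. For large $k$ we
have $\|U_{k}\|^{2}\leq\overline{m}^{\ell}$, so Lemma \ref{lem:obstacle} gives
\begin{equation}
0<e^{-s_{k}}=e^{\sigma_{k}}\kappa(u_{k})\leq C\|r_{k}\|^{2}. \label{rk}
\end{equation}
By Proposition \ref{prop:loj} and (\ref{rU}),
\[
I(U_{k})=I(w)+\frac{1}{2}\|r_{k}\|^{2}+o(\|r_{k}\|^{2}+\sigma_{k}).
\]
On the other hand, $J(u_{k})=c_{\infty}-\varepsilon_{k}+\sigma_{k}^{2}$, so
\[
I(U_{k})\leq\frac{1}{2\ell}(c_{\infty}-\varepsilon_{k}+\sigma_{k}^{2})^{\ell}
\leq I(w)-c\,\varepsilon_{k}+C\sigma_{k}^{2}.
\]
By the hypothesis and (\ref{rk}),
$\sigma_{k}\leq\varepsilon_{k}+C\|r_{k}\|^{2}$. Combining these three estimates,
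we obtain
\[
\frac{1}{2}\|r_{k}\|^{2}+c\,\varepsilon_{k}
\leq o(\|r_{k}\|^{2}+\varepsilon_{k}).
\]
This is impossible, because $r_{k}\neq0$.
\end{proof}

\section{Existence of a positive solution}\label{sec:ex}

Let $\mathcal{H}$ be the set of positive solutions of $Lh=0$ in $G$. By Harnack's
inequality, if $|x_{k}|\rightarrow\infty$, then a subsequence of
$\gamma_{x_{k}}/\gamma_{x_{k}}(e)$ converges locally uniformly to an element of
$\mathcal{H}$. The following lemma is a version of a classical argument with
extreme points; compare Margulis \cite{ma}.

\begin{lemma}\label{lem:convex}
Let $N$ be a closed normal subgroup of $G$, and let $z\in G$ be central modulo
$N$. If $h\in\mathcal{H}$ is $N$-invariant, then
\[
h(g)^{2}\leq h(gz)\,h(gz^{-1})\qquad\text{for all }g\in G.
\]
\end{lemma}

\begin{proof}
After a left translation we may assume $g=e$. The $N$-invariant functions
$h\in\mathcal{H}$ with $h(e)=1$ form a convex set, which is compact for locally
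uniform convergence. The function $h\mapsto(h(z)h(z^{-1}))^{1/2}$ is concave and
continuous on this set, so it attains its minimum at an extreme point $h$. The
function $x\mapsto h(zx)$ is an $N$-invariant element of $\mathcal{H}$, and
$h(zx)=h(xz)\leq Ch(x)$ by (\ref{harnack}). By extremality it is a multiple of
$h$. Hence $h(z)h(z^{-1})=1$.
\end{proof}

\begin{lemma}\label{lem:infinite}
There are a sequence $x_{k}\in G$ with $|x_{k}|\rightarrow\infty$, a function
$h\in\mathcal{H}$ and a number $t>0$ such that
$\gamma_{x_{k}}/\gamma_{x_{k}}(e)\rightarrow h$ locally uniformly and
\[
\int_{\{h>t\}}h'=\infty\qquad\text{for every }h'\in\mathcal{H}.
\]
\end{lemma}

\begin{proof}
Assume $(G1)$, and let $z\neq e$ be central. A contractible Lie group has no
nontrivial compact subgroup, so $z$ generates a closed, discrete, infinite cyclic
subgroup $\langle z\rangle$. The quotient $G/\langle z\rangle$ is an
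$n$-manifold with the homotopy type of a circle, so it is not compact. Choose
points $x_{k}$ whose images diverge in this quotient. Multiplying $x_{k}$ by a
power of $z$, we may assume that $\gamma_{x_{k}}(z^{j})\leq\gamma_{x_{k}}(e)$ for
all $j\in\mathbb{Z}$.

A limit $h$ then satisfies $h(z^{j})\leq1$ for all $j$. By Lemma
\ref{lem:convex}, applied to the trivial subgroup, $h(z^{j})=1$ for all $j$. The
same lemma gives $h'(z^{j})+h'(z^{-j})\geq2h'(e)$. For small $\delta$ the balls
$B_{\delta}(z^{j})$ are disjoint, and by (\ref{harnack}) they lie in $\{h>t\}$
for some $t>0$. So $\int_{\{h>t\}}h'\geq c\sum_{j}h'(z^{j})=\infty$.

Now assume $(G2)$. We may suppose that $N$ is not trivial, since otherwise $(G1)$
holds. Take a subsequence $x_{k}$ of the powers of $a$ for which the limit $h$
exists. As $g\rightarrow e$, Lemma \ref{lem:gamma}(a) gives
\[
|\gamma(g\,\cdot\,)-\gamma|=|L^{-1}(\varphi(g\,\cdot\,)-\varphi)|\leq o(1)\gamma.
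\]
Applying this to $g=x_{k}^{-1}\nu x_{k}$ with $\nu\in N$, we see that $h$ is
$N$-invariant. By Lemma \ref{lem:convex}, $\log h$ is convex on $A$. So $h\geq1$
on $NA^{+}$, where $A^{+}$ is a closed half-space of $A$ containing the origin.

Set $F(g):=\int_{N}h'(\nu g)\,\mathrm{d}\nu$. In the coordinates
$(\nu,y)\mapsto\nu y$, the Haar measure of $G$ is
$\delta(y)\,\mathrm{d}\nu\,\mathrm{d}y$ for a positive character $\delta$ of $A$.
Hence
\[
\int_{\{h>1/2\}}h'\geq\int_{A^{+}}F(y)\delta(y)\,\mathrm{d}y.
\]
By (\ref{harnack}), either $F\equiv\infty$, and we are done, or $F$ is an
$N$-invariant element of $\mathcal{H}$. In the second case $\log(F\delta)$ is
convex on $A$, so it lies above an affine function. The exponential of an affine
function has infinite integral over every half-space of $\mathbb{R}^{r}$, because
$r\geq2$.
\end{proof}

\begin{lemma}\label{lem:interaction}
Let $(x_{k})$ be as in Lemma \ref{lem:infinite}. If $|y_{k}|\rightarrow\infty$,
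then
\[
\frac{\langle\gamma_{x_{k}},\gamma_{y_{k}}\rangle}
{\gamma_{x_{k}}(e)\,\gamma_{y_{k}}(e)}\rightarrow\infty.
\]
\end{lemma}

\begin{proof}
Let $x,y\in G$ and $\tau>0$, and set
$\psi:=L^{-1}(\tau1_{\{\gamma_{x}>\tau\}})$. Then $\psi\leq\tau$, so
$\psi\leq\gamma_{x}$ by the domination principle. Hence
\[
\langle\gamma_{x},\gamma_{y}\rangle=\int\gamma_{x}\varphi_{y}
\geq\int\psi\varphi_{y}=\tau\int_{\{\gamma_{x}>\tau\}}\gamma_{y}.
\]
Take $x=x_{k}$, $y=y_{k}$ and $\tau=t\gamma_{x_{k}}(e)$. Every subsequence has a
further subsequence along which
$\gamma_{y_{k}}/\gamma_{y_{k}}(e)\rightarrow h'\in\mathcal{H}$. By Fatou's lemma,
the lower limit of the quotient along it is at least
$t\int_{\{h>t\}}h'=\infty$.
\end{proof}

The use of H\"{o}lder's and Jensen's inequalities in the next proof is taken from
Bahri and Coron \cite{bco}.

\begin{lemma}\label{lem:two}
There is $c>0$ such that, for all $x,y\in G$ and $\tau\in[0,1]$,
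\[
J(\tau\omega_{x}+(1-\tau)\omega_{y})
\leq\overline{m}-c\,\langle\gamma_{x},\gamma_{y}\rangle.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $\tau\leq\frac{1}{2}$. Set
$f:=\tau\omega_{x}+(1-\tau)\omega_{y}$, $\vartheta_{1}:=\tau\omega_{x}/f$ and
$\vartheta_{2}:=1-\vartheta_{1}$. Then
\[
\|f\|^{2}=\int f^{2}(\vartheta_{1}\omega_{x}^{p-1}+\vartheta_{2}\omega_{y}^{p-1})
\leq|f|_{p+1}^{2}
\Bigl(\int(\vartheta_{1}\omega_{x}^{p+1}+\vartheta_{2}\omega_{y}^{p+1})\Bigr)^{1/\ell}.
\]
So $J(f)^{\ell}\leq\overline{m}^{\ell}-\int\vartheta_{2}\omega_{x}^{p+1}$. Since
$f$ is uniformly bounded, Lemma \ref{lem:decay} gives
$\vartheta_{2}\geq c\gamma_{y}$. Also $\omega_{x}^{p+1}\geq c\varphi_{x}$. Hence
$\int\vartheta_{2}\omega_{x}^{p+1}\geq c\int\varphi_{x}\gamma_{y}
=c\langle\gamma_{x},\gamma_{y}\rangle$.
\end{proof}

\begin{proposition}\label{prop:family}
There is a continuous map $\xi_{0}:G\rightarrow\mathcal{M}$ such that
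\[
b_{0}:=\sup_{y\in G}\|\xi_{0}(y)\|^{2}<\overline{m}
\]
and $\xi_{0}(y)=\eta\omega_{y}/|\eta\omega_{y}|_{p+1}$ for all $y$ outside a
compact set.
\end{proposition}

\begin{proof}
Let $x:=x_{k}$ be given by Lemma \ref{lem:infinite}, with $k$ large, and set
$\delta:=\gamma_{x}(e)$. Choose a continuous function $\tau:G\rightarrow[0,1]$
such that $\tau(y)=0$ if $\gamma_{y}(e)\leq\delta$ and $\tau(y)=1$ if
$\gamma_{y}(e)\geq2\delta$. It has compact support. Define
\[
f^{y}:=\tau(y)\omega_{x}+(1-\tau(y))\omega_{y},\qquad
\xi_{0}(y):=\frac{\eta f^{y}}{|\eta f^{y}|_{p+1}}.
\]
By Lemma \ref{lem:decay} and (\ref{harnack}), $f^{y}\leq C\delta$ on the support
of $1-\eta$. As $Lf^{y}\geq0$,
\[
\|\eta f^{y}\|^{2}=\int\eta^{2}f^{y}Lf^{y}+\int|\nabla\eta|^{2}(f^{y})^{2}
\leq\|f^{y}\|^{2}+C\delta^{2}.
\]
Also $|\eta f^{y}|_{p+1}^{p+1}\geq|f^{y}|_{p+1}^{p+1}-C\delta^{p+1}$. Hence, for
$k$ large,
\[
\|\xi_{0}(y)\|^{2}\leq J(f^{y})+C\delta^{2},
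\]
with $C$ independent of $k$ and $y$.

If $\tau(y)\in\{0,1\}$, then $J(f^{y})=m$. Otherwise
$\delta<\gamma_{y}(e)<2\delta$. Such points $y$ tend to infinity uniformly as
$k\rightarrow\infty$. So Lemmas \ref{lem:interaction} and \ref{lem:two} give
$J(f^{y})\leq\overline{m}-M_{k}\delta^{2}$ for all of them, where
$M_{k}\rightarrow\infty$. It suffices to take $k$ large.
\end{proof}

Fix $b\in(b_{0},\overline{m})$. Let $\Gamma$ be the set of continuous maps
$\xi:G\rightarrow\{u\in\mathcal{M}:\|u\|^{2}<b\}$ that coincide with $\xi_{0}$
outside a compact set, which may depend on $\xi$. Define
\[
c(s):=\inf_{\xi\in\Gamma}\ \max_{y\in G}\Phi_{s}(\xi(y)).
\]
The maximum exists because $\kappa(\xi_{0}(y))\rightarrow0$, and hence
$\Phi_{s}(\xi_{0}(y))\rightarrow-\infty$, as $|y|\rightarrow\infty$. The function
$c$ is nondecreasing, and $c(s)\leq b_{0}$.

\begin{lemma}\label{lem:link}
There is $s_{0}$ such that $c(s)\geq m$ for all $s\geq s_{0}$.
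\end{lemma}

\begin{proof}
Let $\xi\in\Gamma$, let $\beta$ be given by Lemma \ref{lem:bar}, and set
$f:=\beta\circ\xi$. For $|y|$ large, $\xi(y)$ has mass greater than $\frac{1}{2}$
in a ball of fixed radius centered at $y$. This ball must meet
$B_{R_{b}}(f(y))$. So $y^{-1}f(y)$ stays in a compact set as $y$ ranges over $G$.

If $(\pi_{t})$ is a contraction of $G$ to $e$, then
$y\mapsto y\,\pi_{t}(y^{-1}f(y))$ is a proper homotopy between $f$ and the
identity. Thus $f$ has degree one, and $f(y)=e$ for some $y$. At this point
$\kappa(\xi(y))\geq\frac{1}{2}e^{-\alpha R_{b}}=:e^{-s_{0}}$. Therefore
$\Phi_{s}(\xi(y))=J(\xi(y))\geq m$ for $s\geq s_{0}$.
\end{proof}

Fix $\delta_{0}>0$ such that $b_{0}+\delta_{0}^{2}+(p+1)\delta_{0}<b$. The next
lemma is an application of the monotonicity trick of \cite{st}.

\begin{lemma}\label{lem:struwe}
Assume that $c$ is differentiable at $s>s_{0}$ and that $c'(s)\leq\delta_{0}$.
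Then $\Phi_{s}$ has a critical point $u\in\mathcal{M}$ with $\Phi_{s}(u)=c(s)$
and $\sigma_{s}(u)\leq\frac{1}{2}c'(s)$.
\end{lemma}

\begin{proof}
Let $t_{j}\downarrow0$, and choose $\xi_{j}\in\Gamma$ with
$\max\Phi_{s+t_{j}}\circ\xi_{j}\leq c(s+t_{j})+t_{j}^{2}$. Set
\[
S_{j}:=\{u\in\xi_{j}(G):\Phi_{s}(u)\geq c(s)-t_{j}^{2}\}.
\]
On $S_{j}$ we have, uniformly, $\Phi_{s}(u)=c(s)+o(1)$ and
\[
2t_{j}\,\sigma_{s+t_{j}}(u)\leq\Phi_{s+t_{j}}(u)-\Phi_{s}(u)
\leq(c'(s)+o(1))\,t_{j}.
\]
Hence $\sigma_{s}\leq\frac{1}{2}c'(s)+o(1)$ and
$\|u\|^{2}\leq b_{0}+\delta_{0}^{2}+o(1)$ on $S_{j}$. The function $\kappa$ is
Lipschitz on bounded sets. So, for small $\delta>0$ and large $j$, the
$2\delta$-neighborhood $\mathcal{U}_{j}$ of $S_{j}$ in $\mathcal{M}$ is contained
in $\{\|u\|^{2}<b\}$, and on it $\kappa$ is bounded away from $0$ and $\sigma_{s}$
is Lipschitz, uniformly in $j$.

Suppose that, for such a $\delta$ and infinitely many $j$, the gradient of
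$\Phi_{s}$ on $\mathcal{M}$ has norm at least $\delta$ on
$\mathcal{U}_{j}\cap\{|\Phi_{s}-c(s)|\leq\delta\}$. By the quantitative
deformation lemma \cite[Chapter 5]{w}, there is $\varepsilon>0$, independent of
$j$, with the following property. For each large $j$ among these, there is a
continuous map $\mathcal{D}:\mathcal{M}\rightarrow\mathcal{M}$ which does not
increase $\Phi_{s}$, is the identity outside $\mathcal{U}_{j}$, maps
$\mathcal{U}_{j}$ into itself, and maps $S_{j}$ into
$\{\Phi_{s}\leq c(s)-\varepsilon\}$. Then $\mathcal{D}\circ\xi_{j}\in\Gamma$ and
$\max\Phi_{s}\circ\mathcal{D}\circ\xi_{j}<c(s)$, a contradiction.

Letting $\delta\rightarrow0$, we obtain a Palais--Smale sequence at the level
$c(s)$ along which $\limsup\sigma_{s}\leq\frac{1}{2}c'(s)$. By Lemma \ref{lem:PS}
and the choice of $\delta_{0}$, it has a convergent subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
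Set $c_{\infty}:=\lim_{s\rightarrow\infty}c(s)\in[m,b_{0}]$ and
$\varepsilon(s):=c_{\infty}-c(s)\geq0$. We claim that there are points of
differentiability $s_{k}\rightarrow\infty$ such that
\[
c'(s_{k})\leq\varepsilon(s_{k})+e^{-s_{k}}.
\]
Otherwise $\varepsilon'+\varepsilon<-e^{-s}$ for almost every large $s$. As
$\varepsilon$ is nonincreasing, the distributional derivative of
$e^{s}\varepsilon(s)$ would then be at most $-1$ for large $s$. This is
impossible for a nonnegative function, and the claim follows.

In particular, $c'(s_{k})\rightarrow0$. For large $k$, Lemma \ref{lem:struwe}
gives a critical point $u_{k}$ of $\Phi_{s_{k}}$ with
\[
\Phi_{s_{k}}(u_{k})=c_{\infty}-\varepsilon(s_{k}),\qquad
\sigma_{s_{k}}(u_{k})\leq\varepsilon(s_{k})+e^{-s_{k}}.
\]
By Proposition \ref{prop:escape}, $\sigma_{s_{k}}(u_{k})=0$ when $k$ is large.
For such $k$, equations (\ref{el}) and (\ref{mult}) show that
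$U:=c(s_{k})^{1/(p-1)}u_{k}$ is a nontrivial nonnegative solution of $LU=U^{p}$
in $\Omega$, with $U\in H_{0}(\Omega)$. It is bounded by Lemma \ref{lem:sub}.
Since $\Omega$ is connected, it is positive by Harnack's inequality. Finally,
\[
I(U)=\frac{1}{2\ell}\,c(s_{k})^{\ell}<\frac{1}{2\ell}\,\overline{m}^{\ell}
=2I(\omega). \qedhere
\]
\end{proof}

\end{document}
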